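\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The appearance of big jumps for arbitrary tails:\\
exact large deviations in the Gaussian domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $S_n$ be a sum of i.i.d.\ centred random variables with finite variance or, more generally, whose positive and negative parts are attracted to the normal law. We assume no regularity of the tails, not even subexponentiality. We determine $\P(S_n\ge x)$ up to a factor $1+o(1)$ for all $0\le x=o(n)$, and likewise $\P(S_n=x)$ for lattice laws bounded from below. The collective contribution is always given by a saddlepoint formula, and this formula is log-concave, so that big jumps repel each other. As a consequence, for every such law the passage from collective to individual behaviour is governed by one explicit integral $\rho_n(x)$, monotone in $x$: the collective formula is exact if and only if $\rho_n(x)\to0$, and big jumps occur with conditional probability tending to one if and only if $\rho_n(x)\to\infty$. In between, the big jumps form a point process with Gaussian repulsion. The classical mixture of zero or one big jump is one end of a continuum of possible transitions. For dominatedly varying tails and for a wide class of concave hazard functions, including tails as light as $e^{-y/\log y}$, we obtain a single two-term formula valid on the whole half-line.
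\end{abstract}

\section{Introduction}

Throughout, $\xi$ is a centred, non-degenerate real random variable with law $F$, the $\xi_i$ are independent copies of it, and
\[
S_n:=\xi_1+\dots+\xi_n,\qquad M_n:=\max(\xi_1,\dots,\xi_n).
\]
We treat two kinds of deviation events together.
\begin{itemize}
\item \emph{Integral case:} $E_n(x):=\{S_n\ge x\}$.
\item \emph{Local case:} $E_n(x):=\{S_n=x\}$. Here we suppose that $\xi$ is bounded from below and lives on a lattice $\omega+\Z$ with maximal span $1$, and that $x\in n\omega+\Z$.
\end{itemize}
Put $\sigma_\pm^2(y):=\E[\xi^2;\,0<\pm\xi\le y]$. Our standing assumption is
\begin{equation}\label{N}
\sigma_+^2\text{ and }\sigma_-^2\text{ are slowly varying at infinity.}\tag{N}
\end{equation}
It holds for every law with finite variance. Within the domain of attraction of the normal law, it also holds for every law bounded from below and whenever both tails are regularly varying. Under \eqref{N}, $S_n/a_n$ is asymptotically standard normal, where $a_n^2\sim n\sigma_+^2(a_n)+n\sigma_-^2(a_n)$; note that $a_n=n^{1/2+o(1)}$.

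\subsection*{Collective and individual scenarios}

A deviation $x\gg a_n$ may be shared among all the summands, or it may be carried in part by summands at least as large as the fluctuations of the whole sum. We want to know when the second scenario takes over from the first, and how.

\begin{example}\label{ex:nagaev}
Suppose that $\E[\xi^2]=1$, that $\E|\xi|^{2+\eps}<\infty$ for some $\eps>0$ and that the right tail is regularly varying. By \cite[Thm.~1.9]{Nag79}, for $x\ge\sqrt n$,
\[
\P(S_n\ge x)\sim \P(Z\ge x/\sqrt n)+n\P(\xi>x),
\]
with $Z$ standard normal. If the ratio of the second term to the first tends to $\rho$, then given $S_n\ge x$ there is one big jump with limiting probability $\rho/(1+\rho)$, and none otherwise.
\end{example}

Berger, Birkner and Yuan \cite{BBY}, whose paper is our starting point, developed this picture for intermediate regularly varying tails, including infinite variance, local deviations and conditional laws. To our knowledge, all existing descriptions of the transition rely on some regularity of the tail. We show that the transition has a description common to all laws satisfying \eqref{N}, with the same precision $1+o(1)$.

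Two observations make this possible. First, summands of size $o(a_n)$ are smoothed out by the Gaussian fluctuations of the others, however strongly the law is tilted. They therefore obey a saddlepoint formula for every law. Second, this formula is log-concave, so each big jump makes the next one less useful, and the one-jump term controls all the others.

\section{Main results}

\subsection{Earlier results and a few comments}

\begin{enumerate}
\item \emph{The collective regime.} Cram\'er's theorem \cite{Cra38} was extended by Linnik, S.~V.~Nagaev, Osipov and others to laws without exponential moments; see \cite{IL71,Osi72,Nag79}. These works give necessary and sufficient conditions for normal-type asymptotics in prescribed zones. They do not describe what replaces these asymptotics at the boundary.
\item \emph{The transition.} It was analysed for stretched exponential laws by A.~V.~Nagaev \cite{Nag69}, and under various regularity conditions by Rozovskii \cite{Roz89,Roz93}. Local and conditional versions are in \cite{Don01,Mog08,AGL13,EJU19,BBY}; for recent expansions in the physics literature see \cite{Smi25,Bur26}. The local theorems of Ercolani, Jansen and Ueltschi \cite{EJU19} require an analytic hazard function, and exclude both $e^{-(\log y)^\beta}$ with $1<\beta\le2$ and $e^{-y/\log y}$.
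\item \emph{The big-jump domain.} Denisov, Dieker and Shneer \cite{DDS08} treat general subexponential laws, in a region where $\P(S_n>x)\sim n\P(\xi>x)$, hence beyond the transition; see also \cite{AL11,WX26}. We borrow from them and from \cite{Roz89} the expansion in the number of summands above a cut-off.
\item \emph{Arbitrary laws.} Hahn and Klass \cite{HK97} construct, for every law, a quantity $B$ with $cB^2\le\P(S_n\ge x)\le 2B$. This fixes the logarithm of the probability within a factor two, which is too coarse to see the transition.
\end{enumerate}

\subsection{First set of results: exact asymptotics and the threshold}

Call $h_n=h_n^+\to\infty$ and $h_n^-\to\infty$ \emph{admissible cut-offs} if, with $J_n:=[-h_n^-,h_n]$,
\begin{equation}\label{adm}
n\P(\xi\notin J_n)\to0\qquad\text{and}\qquad W_n:=\min_\pm\frac{n\sigma_\pm^2(h_n^\pm)}{(h_n^\pm)^2}\to\infty .
\end{equation}
They exist. Indeed, \eqref{N} gives $y^2\P(\pm\xi>y)=o(\sigma^2_\pm(y))$, see \cite[XVII.5]{Fel71}. So if $(a_n^\pm)^2\sim n\sigma_\pm^2(a_n^\pm)$, one may take $h_n^\pm=\eps_na_n^\pm$ with $\eps_n\to0$ slowly. When the variance is finite, the second condition just says $h_n^\pm=o(\sqrt n)$.

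Fix admissible cut-offs. A summand larger than $h_n$ is a \emph{big jump}. We write $N_n$ for the number of big jumps and $\nu$ for the restriction of $F$ to $(h_n,\infty)$. Suppressing the dependence on $n$, define
\[
\Lambda(\lambda):=\log\E[e^{\lambda\xi};\xi\in J_n],\quad I(u):=\sup_\lambda\{\lambda u-\Lambda(\lambda)\},\quad Q_\lambda(\dd y):=e^{\lambda y-\Lambda(\lambda)}\mathbf 1_{J_n}(y)F(\dd y).
\]
Fix $\delta>0$ with $\P(\xi>\delta)>0$ and $\P(\xi<-\delta)>0$. For $|u|\le\delta$ and $n$ large, let $\lambda(u)$ solve $\Lambda'(\lambda)=u$, and put $v(u):=\Lambda''(\lambda(u))$. The saddlepoint density, in the sense of Daniels \cite{Dan54}, is
\[
f_m(t):=\frac{e^{-mI(t/m)}}{\sqrt{2\pi m\,v(t/m)}}\quad\text{for }|t|\le\delta m,\qquad f_m(t):=0\quad\text{otherwise}.
\]
The \emph{collective term} is
\[
\Phi_m(t):=\int_t^\infty f_m(s)\,\dd s\quad\text{(integral case)},\qquad \Phi_m(t):=f_m(t)\quad\text{(local case)}.
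\]

\begin{theorem}[Exact asymptotics]\label{thm:series}
Let $X_n=o(n)$. Uniformly in $0\le x\le X_n$,
\begin{equation}\label{series}
\P(E_n(x))\sim\sum_{0\le k\le n/2}\binom nk\int\Phi_{n-k}(x-y_1-\dots-y_k)\,\nu(\dd y_1)\cdots\nu(\dd y_k).
\end{equation}
Moreover, the law of the list of big jumps given $E_n(x)$ is within $o(1)$, in total variation, of the probability measure on lists $(y_1,\dots,y_k)$ proportional to the right-hand side.
\end{theorem}

Our main result is that the transition is decided by the term $k=1$ alone. Set
\begin{equation}\label{rho}
\rho_n(x):=n\int_{(h_n,\infty)}\frac{\Phi_n(x-y)}{\Phi_n(x)}\,F(\dd y),\qquad 0\le x<\delta n .
\end{equation}

\begin{theorem}[Appearance of big jumps]\label{thm:main}
For $n$ large, $\Phi_n$ is log-concave and $\rho_n$ is non-decreasing. Let $X_n=o(n)$. Uniformly in $0\le x\le X_n$, we have $\P(E_n(x),M_n\le h_n)\sim\Phi_n(x)$ and
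\begin{equation}\label{sandwich}
(1-o(1))\big(1+\rho_n(x)\big)\ \le\ \frac{\P(E_n(x))}{\Phi_n(x)}\ \le\ (1+o(1))\,e^{(1+o(1))\rho_n(x)} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $0\le x_n=o(n)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\rho_n(x_n)\to0$;
\item[(ii)] $\P(E_n(x))\sim\Phi_n(x)$ uniformly in $0\le x\le x_n$;
\item[(iii)] $\P(M_n>h_n\mid E_n(x_n))\to0$.
\end{enumerate}
Furthermore, $\P(M_n>h_n\mid E_n(x_n))\to1$ if and only if $\rho_n(x_n)\to\infty$. Finally, for $n$ large, the local $\rho_n$ is at most the integral one.
\end{corollary}

Thus, in the range $x=o(n)$, big jumps appear at most once and never disappear again. Their threshold is located by the equation $\rho_n(x)=1$. It is never smaller for local deviations than for integral ones, as was observed for regularly varying tails in \cite{BBY}. For an irregular law, $\rho_n$ depends on $h_n$, as does the event $\{M_n>h_n\}$. When the variance is finite, a statement free of this choice follows: $M_n/\sqrt n\to0$ in probability given $E_n(x_n)$ if and only if $\rho_n(x_n)\to0$ for some admissible cut-offs.

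For the usual heavy tails the series \eqref{series} reduces to two terms, and the restriction on $x$ can be lifted. Let $T(y):=\P(\xi\ge y)$ in the integral case, and $T(y):=\P(\xi=y)$, $y\in\omega+\Z$, in the local case.

\begin{theorem}[One formula on the whole half-line]\label{thm:whole}
Suppose that $T(y)\asymp e^{-g(y)}$ for large $y$, with $g$ non-decreasing, and that one of the following holds for large $y$:
\begin{enumerate}
\item[(a)] $g(2y)-g(y)$ is bounded;
\item[(b)] $g$ is concave, $g(y)=o(y)$, and $g(y)-yg'(y)\ge\gamma\log y$ for some $\gamma>3$, where $g'$ is the right derivative. In this case take $h_n=n^\beta$ with $\frac1{\gamma-1}<\beta<\frac12$.
\end{enumerate}
Then, uniformly in $x\ge0$, we have $\P(N_n\ge2\mid E_n(x))\to0$ and
\[
\P(E_n(x))\sim\Phi_n(x)+n\int_{(h_n,\infty)}\Phi_n(x-y)\,F(\dd y).
\]
\end{theorem}

Class (a) contains the right tails considered in \cite{BBY}. Class (b) contains $g(y)=(\log y)^\alpha$ for $\alpha>1$, $g(y)=y^\alpha$ for $0<\alpha<1$, $g(y)=y/\log y$ and $g(y)=y/\log\log y$, as well as all their bounded perturbations.

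\subsection{Second set of results: the critical window and conditional laws}

Let $a_n\ll x_n\ll n$, and let $V_n:=nv(x_n/n)$ be the variance of the tilted sum. Let $\mu_n$ be the image of the measure $n\,\Phi_n(x_n-y)\Phi_n(x_n)^{-1}\nu(\dd y)$ under $y\mapsto y/\sqrt{V_n}$. We view it as a measure on the compact space $[0,\infty]$; its mass is $\rho_n(x_n)$.

\begin{theorem}[The critical window]\label{thm:window}
Suppose that $\mu_n$ converges weakly on $[0,\infty]$ to a finite measure $\mu$ that does not have atoms at both $0$ and $\infty$. Then
\begin{equation}\label{Z}
\frac{\P(E_n(x_n))}{\Phi_n(x_n)}\longrightarrow Z(\mu):=\sum_{k\ge0}\frac1{k!}\int\exp\Big(-\sum_{i<j}z_iz_j\Big)\,\mu(\dd z_1)\cdots\mu(\dd z_k).
\end{equation}
Given $E_n(x_n)$, the list of big jumps divided by $\sqrt{V_n}$ converges in law to the probability measure on lists $(z_1,\dots,z_k)$ proportional to the right-hand side.

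Whenever $\rho_n(x_n)\to\rho\in(0,\infty)$, we have $\P(N_n\ge2\mid E_n(x_n))\to0$ if and only if $\mu_n\to\rho\delta_\infty$.
\end{theorem}

The two bounds in \eqref{sandwich} correspond to the two ends of this family. For $\mu=\rho\delta_\infty$ we get $Z=1+\rho$ and the mixture of Example~\ref{ex:nagaev}. For $\mu=\rho\delta_0$ we get $Z=e^\rho$ and a Poisson number of big jumps. Example~\ref{ex:repulsive} shows that the intermediate cases occur.

The last theorem describes the small summands. Part (i) is a Gibbs conditioning principle in the form of Diaconis and Freedman \cite{DF88}. Part (ii) gives the law of the maximum in the collective phase, a question raised in \cite[\S4.3]{BBY}.

\begin{theorem}[The small summands]\label{thm:gibbs}
Let $a_n\ll x_n\ll n$ and $Q:=Q_{\lambda(x_n/n)}$. Given $E_n(x_n)\cap\{M_n\le h_n\}$:
\begin{enumerate}
\item[(i)] if $j_n=o(n)$, the law of $(\xi_1,\dots,\xi_{j_n})$ is within $o(1)$ of $Q^{\otimes j_n}$ in total variation;
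\item[(ii)] the distribution function of $M_n$ is uniformly within $o(1)$ of $y\mapsto Q((-\infty,y])^n$.
\end{enumerate}
In the local case, condition instead on $E_n(x_n)$ and on the positions and values $y_1,\dots,y_k$ of the big jumps. With probability tending to one, (i) and (ii) then hold for the other $m=n-k$ summands, with $m$ in place of $n$ and with tilt $\lambda((x_n-\sum_iy_i)/m)$.
\end{theorem}

\subsection{Organisation of the rest of the paper}

Section~\ref{sec:comments} contains examples, an application and open questions. Section~\ref{sec:coll} studies the collective term. Section~\ref{sec:proofs} proves all the results except Theorem~\ref{thm:whole}, which is proved in Section~\ref{sec:whole}. The computations for the examples are in the appendix.

\section{Further comments, applications and open questions}\label{sec:comments}

\subsection{Two new kinds of transition}

\begin{example}[Several big jumps appear together]\label{ex:repulsive}
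Let $y_1=2$ and $y_{j+1}=2^{y_j}$. Let $\zeta$ take the value $y_j$ with probability $y_j^{-3}$, the remaining mass being split equally between $0$ and $1$. Put $\xi=\zeta-\E\zeta$, with variance $\sigma^2$, and $h_n=n^{2/5}$. Fix $z,\rho\in(0,\infty)$. Along $n=\lfloor y_j^2/(z\sigma)^2\rfloor$ there are levels $x_n$ such that
\[
\P(N_n=k\mid S_n\ge x_n)\longrightarrow\frac1Z\,\frac{\rho^k}{k!}\,e^{-z^2k(k-1)/2},\qquad k\ge0,
\]
where $Z$ is the normalising constant.
\end{example}

\begin{example}[A big jump that carries almost nothing]\label{ex:near}
Let $\xi$ be bounded from below, with variance $\sigma^2$ and $T(y)\asymp e^{-y/\log y}$, and take $h_n=n^{1/3}$. The threshold is $(1+o(1))\sigma^2n/\log n$. There is at most one big jump, by Theorem~\ref{thm:whole}. However, $M_n/x_n\to0$ in conditional probability throughout the critical window. This contrasts with power laws and stretched exponentials, where the big jump is born with a positive fraction of the deviation \cite{AGL13}.
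\end{example}

\subsection{Application to the zero-range process}

Consider a spatially homogeneous zero-range process on $n$ sites with positive jump rates $c(k)$, $k\ge1$. Suppose that the weights $\prod_{i\le k}c(i)^{-1}$, at a finite critical fugacity, define a law in the domain of attraction of the normal law. The stationary measure with a fixed number of particles is that of i.i.d.\ variables with this law, conditioned on their sum. This is our local case, $x$ being the number of particles in excess of the critical density.

Corollary~\ref{cor:main} therefore locates the onset of condensation in the range $x=o(n)$ for arbitrary such rates. Theorems~\ref{thm:series}, \ref{thm:window} and~\ref{thm:gibbs} describe the condensates and the fluid. Theorem~\ref{thm:whole} gives a unique condensate, with exact asymptotics at all densities above the critical one, for rates as slowly decaying as $c(k)=1+1/\log(k+1)$. The results of \cite{AGL13,BBY} concern rates of the form $1+(b+o(1))k^{-\alpha}$.

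\subsection{What remains open}

For an irregular law we do not reduce the series \eqref{series} any further once $\rho_n\to\infty$, and we do not treat $x$ of order $n$. In the local case we need $\xi$ to be bounded from below: big jumps of opposite signs attract each other, so the argument for \eqref{sandwich} breaks down. Finally, \eqref{N} excludes those laws in the Gaussian domain for which one tail, taken alone, is outside it. It would be interesting to remove this restriction and to treat spectrally negative stable limits.

\section{The collective term}\label{sec:coll}

Constants $c,C>0$ do not depend on $n$ and may change from line to line; $n$ is always large. Fix $R$ with $\sigma_\pm^2(R)>0$. Potter's bound \cite[Thm.~1.5.6]{BGT} gives
\begin{equation}\label{potter}
\sigma_\pm^2(y')\le C\,(y'/y)\,\sigma_\pm^2(y)\qquad(R\le y\le y').
\end{equation}
By \eqref{adm} and \eqref{potter}, $h_n^\pm=o(a_n)$. Also $n\E[|\xi|;|\xi|>a_n]=o(a_n)$, see \cite[XVII.5]{Fel71}, so that $n\E[|\xi|;\xi\notin J_n]=o(a_n)$. Since $\E\xi=0$ and $e^s\le1+s+s^2$ for $|s|\le1$, we deduce
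\begin{equation}\label{origin}
n\Lambda(0)\to0,\qquad n\Lambda'(0)=o(a_n),\qquad n\Lambda''(0)\le Ca_n^2,\qquad n\Lambda(\pm1/a_n)\le C .
\end{equation}
Note that $\Lambda(0)\le0$, hence $I\ge0$.

\subsection{Estimates on the tilted law}

\begin{lemma}\label{lem:tilt}
Let $|u|\le\delta$, $\lambda=\lambda(u)$, $v=v(u)$, and let $\eta$ have law $Q=Q_\lambda$.
\begin{enumerate}
\item[(i)] $\lambda$ and $\Lambda(\lambda)$ are bounded, and they tend to $0$ as $n\to\infty$ and $u\to0$.
\item[(ii)] On any fixed compact set, $\dd Q/\dd F$ is bounded away from $0$. Moreover $c\le v\le a_n^2$ and $n\Lambda(\lambda)\ge-n^{1/10}$.
\item[(iii)] There are $\kappa\ge\min_\pm h_n^\pm$ and a sign $*$ such that $\dd Q/\dd F\ge c$ on $\{y:0<*y\le\kappa\}$ and
\[
nv\ge c\,n\sigma_*^2(\kappa)\ge c'W_n\kappa^2,\qquad \E|\eta-u|^k\le C\kappa^{k-2}v\quad(k=3,4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $s>0$, convexity gives $\Lambda'(s)\ge\Lambda(s)/s$, and $\Lambda(s)\to\log\E e^{s\xi}\in(0,\infty]$ as $n\to\infty$. Hence $\liminf_n\Lambda'(s)$ is positive for every $s>0$, and exceeds $\delta$ for $s$ large. The same holds on the negative side, which proves the claims on $\lambda$. Those on $\Lambda(\lambda)$ follow from $\Lambda(0)+\lambda\Lambda'(0)\le\Lambda(\lambda)\le\Lambda(0)+\lambda u$.

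(ii) The bound on the density follows from (i), and gives $v\ge c$. The upper bound on $v$ holds because $|\eta|\le a_n$. Since $\Lambda''\ge c$ between $0$ and $\lambda$, we have $\Lambda(\lambda)\ge\Lambda(0)-C\Lambda'(0)^2$. Now use \eqref{origin}.

(iii) By symmetry let $\lambda\ge0$. Put $\ell:=\min(h_n^-,\max(R,1/\lambda))$ and $\kappa:=\max(h_n,\ell)$. Let $*$ be $+$ if $\kappa=h_n$, and $-$ otherwise. As $\lambda\ell\le C$, the density is at least $c$ on $[-\ell,h_n]$. Also $\E\eta^2=v+u^2\le Cv$. Hence $v\ge c\sigma^2_*(\kappa)$ and $v\ge c\sigma_-^2(\ell)$, while $n\sigma_*^2(\kappa)/\kappa^2\ge cW_n$ by \eqref{adm} and \eqref{potter}.

The range $[-\ell,h_n]$ contributes at most $\kappa^{k-2}\E\eta^2$ to $\E|\eta|^k$. The remaining range is empty unless $\ell<h_n^-$, and then $\lambda\ell\ge1$. By \eqref{potter} it contributes at most
\[
C\sum_{j\ge0}(2^{j+1}\ell)^{k-2}e^{-2^j}\sigma_-^2(2^{j+1}\ell)\le C\ell^{k-2}\sigma_-^2(\ell)\le C\kappa^{k-2}v .
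\]
Centring changes only the constant.
\end{proof}

No bound on $\lambda h_n$ was needed. The tilt may inflate the variance enormously, but $\kappa$ always remains negligible compared with $\sqrt{nv}$.

\subsection{Log-concavity}

\begin{lemma}\label{lem:shape}
Let $m\in[n/4,n]$ be real, $|t|\le\delta m$, $\lambda=\lambda(t/m)$ and $V=V(t):=mv(t/m)$. Uniformly,
\[
\partial_t\log f_m=-\lambda+o(V^{-1/2}),\quad \partial_t^2\log f_m=-\frac{1+o(1)}V,\quad \partial_t\sqrt V=o(1),\quad \partial_m\log f_m=\Lambda(\lambda)+o(1).
\]
In particular, $f_m$ and $\Phi_m$ are log-concave.
\end{lemma}

\begin{proof}
Let $c_3,c_4$ be the third and fourth cumulants of $Q_\lambda$. By Lemma~\ref{lem:tilt}(iii) and $v^2\le\E(\eta-u)^4$, we have $|c_3|\le C\kappa v$ and $|c_4|\le C\kappa^2v$. As functions of $u$, we have $I'=\lambda$, $\lambda'=1/v$ and
\[
(\log v)'=\frac{c_3}{v^2}=O\Big(\frac\kappa v\Big),\qquad(\log v)''=\frac{c_4}{v^3}-\frac{2c_3^2}{v^4}=O\Big(\frac{\kappa^2}{v^2}\Big).
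\]
Differentiate $\log f_m=-mI(t/m)-\frac12\log(2\pi mv(t/m))$. The four error terms are respectively $O(\kappa/V)$, $O(\kappa^2/V^2)$, $O(\kappa/\sqrt V)$ and $O(1/m+\kappa/V)$, and $\kappa^2/V\le C/W_n\to0$. Finally, the tail integral of a log-concave function is log-concave.
\end{proof}

\begin{lemma}\label{lem:far}
If $a_n\ll x_n\ll n$, then $\sqrt{V_n}=o(x_n)$ and $\lambda(x_n/n)\sqrt{V_n}\to\infty$.
\end{lemma}

\begin{proof}
Take $m=n$ and $t_0:=n\Lambda'(0)=o(a_n)$. Since $\sqrt{V(t_0)}\le Ca_n$ and $\partial_t\sqrt V=o(1)$, the first claim follows. Next, $\lambda(x_n/n)=\int_{t_0}^{x_n}\dd t/V(t)$. For any fixed $A$, the range of integration contains $[x_n-A\sqrt{V_n},x_n]$, on which $V(t)\sim V_n$. Hence $\liminf\lambda(x_n/n)\sqrt{V_n}\ge A$.
\end{proof}

\subsection{A local limit theorem, uniform in the tilt}

Let $\Delta$ be the maximal span of $\xi$ if it is lattice, and $\Delta:=1$ otherwise. We also write $Q_\lambda$ for the law of i.i.d.\ summands with marginal $Q_\lambda$.

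\begin{lemma}\label{lem:llt}
Uniformly in $|u|\le\delta$, integers $m\in[n/4,n]$ and $t\in\R$, with $V=mv(u)$,
\[
\sqrt{2\pi V}\;Q_{\lambda(u)}\big(t\le S_m<t+\Delta\big)=\Delta\, e^{-(t-mu)^2/(2V)}+o(1).
\]
\end{lemma}

\begin{proof}
We follow the Fourier method of \cite{Sto67}. Let $\psi(\theta):=\E e^{i\theta(\eta-u)}$. Let $\Theta:=\pi/\Delta$ in the lattice case, and let $\Theta$ be any fixed number otherwise. We claim that
\begin{equation}\label{fourier}
\int_{-\Theta}^{\Theta}\big|\psi(\theta)^m-e^{-V\theta^2/2}\big|\,\dd\theta=o(V^{-1/2}).
\end{equation}
Let $\eta'$ be an independent copy of $\eta$, so that $|\psi(\theta)|^2=\E\cos\theta(\eta-\eta')$.

\emph{Low frequencies.} By Lemma~\ref{lem:tilt}(iii) and Taylor's formula, there is $c_1\in(0,1]$ such that $|\psi(\theta)|^2\le e^{-v\theta^2/2}$ for $|\theta|\le w:=c_1/\kappa$. The Lyapunov ratio is $O(\kappa/\sqrt V)\to0$, so $\psi(s/\sqrt V)^m\to e^{-s^2/2}$. By dominated convergence, $|\theta|\le w$ contributes $o(V^{-1/2})$ to \eqref{fourier}. The Gaussian term is negligible beyond $w$, because $w\sqrt V\to\infty$.

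\emph{Intermediate frequencies.} Let $w\le|\theta|\le\theta_0:=c_1/(2R)$ and $y:=c_1/(2|\theta|)\in[R,\kappa]$. Restrict the expectation $\E[1-\cos\theta(\eta-\eta')]$ to $0<*\eta\le y$ and $-R\le*\eta'<0$. There $|\theta\eta|\le|\theta(\eta-\eta')|\le1$. By Lemma~\ref{lem:tilt} and \eqref{potter},
\[
m\big(1-|\psi(\theta)|^2\big)\ge cn\theta^2\sigma_*^2(y)\ge cn|\theta|\sigma_*^2(\kappa)/\kappa\ge cW_n|\theta|/w .
\]
This alone is not enough, since $V$ may be huge. So let $G:=|\psi|^{2\lfloor m/4\rfloor}$, the non-negative characteristic function of some variable $Y$. The function $\tau(\theta):=(1-|\theta|/w)_+$ has a non-negative Fourier transform $\hat\tau$. Hence, for every $\theta'$,
\[
\int_{\theta'-w/2}^{\theta'+w/2}G\le2\int G(\theta)\tau(\theta-\theta')\,\dd\theta=2\E\big[e^{i\theta'Y}\hat\tau(Y)\big]\le2\E\hat\tau(Y)=2\int G\tau\le\frac C{\sqrt V}.
\]
Write $|\psi|^m\le G\,|\psi|^{m/2}$ and sum over the intervals $jw\le|\theta|\le(j+1)w$, $j\ge1$. The contribution is at most $CV^{-1/2}\sum_{j\ge1}e^{-cjW_n}=o(V^{-1/2})$.

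\emph{High frequencies.} On $\theta_0\le|\theta|\le\Theta$, the modulus of the characteristic function of $\xi$ is bounded away from $1$. Restricting $\eta,\eta'$ to a large fixed compact set and using Lemma~\ref{lem:tilt}(ii), we get $1-|\psi|^2\ge c$ there. As $V\le na_n^2$, this proves \eqref{fourier}.

In the lattice case the lemma follows by Fourier inversion. Otherwise, \eqref{fourier} gives
\[
\sqrt{2\pi V}\,\E_{Q}\,\chi(S_m-t)=e^{-(t-mu)^2/(2V)}\textstyle\int\chi+o(1)
\]
for every continuous integrable $\chi$ whose Fourier transform has compact support. The indicator of $[0,1)$ lies between two such functions whose integrals are arbitrarily close to $1$, see \cite{Vaa85}. This completes the proof.
\end{proof}

\subsection{The saddlepoint formula}

Put $p_m(t):=\P(E_m(t),\ \xi_1,\dots,\xi_m\in J_n)$. In the local case it is understood that $t\in m\omega+\Z$.

\begin{proposition}\label{prop:coll}
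Let $X_n=o(n)$ and $b_n:=\min_{[0,X_n]}\Phi_n$. Then $b_n\ge e^{-o(n)}$. Moreover, there is $\eps_n\to0$ such that for all $0\le k\le n/2$ and all $t$,
\begin{gather}
|p_{n-k}(t)-\Phi_{n-k}(t)|\le\eps_n\Phi_{n-k}(t)+n^{-2}b_n,\label{collA}\\
e^{-\eps_nk}\Phi_n(t)-n^{-2}b_n\le\Phi_{n-k}(t)\le e^{\eps_nk}\Phi_n(t)+n^{-2}b_n.\label{collB}
\end{gather}
\end{proposition}

\begin{proof}
We may enlarge $X_n$, so assume $X_n\ge n^{3/4}$. Write $m=n-k$, $u_n:=(X_n+1)/n$ and $A_n:=nI(u_n)$. By \eqref{origin},
\begin{equation}\label{crude}
mI(t/m)\ge|t|/a_n-C ,
\end{equation}
so $A_n\ge n^{1/5}$. By Lemma~\ref{lem:tilt}, $A_n=o(n)$ and $nI(0)=-n\Lambda(\lambda(0))\le n^{1/10}$. Convexity of $I$ now gives $b_n\ge n^{-C}e^{-A_n}$, which proves the first claim.

\emph{The far range.} Choose $\delta_n\to0$ with $\delta_n/u_n\to\infty$. By convexity, $I(\delta_n/2)/I(u_n)\to\infty$, and so
\begin{equation}\label{farrange}
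mI(t/m)\ge2A_n\qquad\text{for }t\ge\delta_nn/2.
\end{equation}
In the local case, $\xi$ is centred and bounded from below, so $\log\E e^{-s\xi}=o(s)$ as $s\downarrow0$. Hence $I(-\eps)$ is bounded away from $0$, uniformly in $n$, for each $\eps>0$. If $\delta_n\to0$ slowly enough, the bound \eqref{farrange} therefore also holds for $t\le-\delta_nn/2$. By Chernoff's bound and $f_m(t)\le Ce^{-mI(t/m)}$, both $p_m(t)$ and $\Phi_m(t)$ are at most $Cne^{-2A_n}\le n^{-3}b_n$ for these values of $t$.

\emph{The near range.} Let $|t|\le\delta_nn$, so that $\lambda:=\lambda(t/m)\to0$ uniformly. A change of measure and Lemma~\ref{lem:llt} give
\[
\P(t\le S_m<t+\Delta,\ \xi_1,\dots,\xi_m\in J_n)=e^{-mI(t/m)}\,\E_{Q_\lambda}\big[e^{-\lambda(S_m-t)};t\le S_m<t+\Delta\big]\sim\Delta f_m(t).
\]
By Lemma~\ref{lem:shape}, $\Delta f_m(t)\sim\int_t^{t+\Delta}f_m$ and $|\log(f_{n-k}(t)/f_n(t))|\le\eps_nk$.

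This proves the local case. Summing over consecutive windows proves the integral case for $t\ge-\delta_nn$. For $t<-\delta_nn$, \eqref{crude} shows that $p_m(t)$ and $\Phi_m(t)$ differ by $o(1)$ from their values at $-\delta_nn$, and that $p_m(-\delta_nn)\to1$. All the quantities are then $1+o(1)$, and it suffices to enlarge $\eps_n$.
\end{proof}

\section{Proofs of the exact asymptotics and of the conditional laws}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:series}}

Let $B:=\{\min_i\xi_i<-h_n^-\}$. In the local case $B$ is empty. In the integral case $B$ is decreasing and $E_n(x)$ is increasing, so Harris' inequality \cite{Har60} gives
\begin{equation}\label{harris}
\P(B\mid E_n(x))\le\P(B)\to0\qquad\text{uniformly in }x.
\end{equation}
The same argument applies after conditioning on $\{M_n\le h_n\}$, under which the summands remain independent. Decomposing according to the set of big jumps,
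\begin{equation}\label{exact}
\P(E_n(x)\setminus B)=\sum_{k=0}^n\binom nk\int p_{n-k}(x-y_1-\dots-y_k)\,\nu(\dd y_1)\cdots\nu(\dd y_k).
\end{equation}
The $k$th term is the sub-probability law of the list of big jumps on $\{N_n=k\}$. Since $n\nu(\R)\to0$, the terms $k>n/2$ add up to at most $\sum_{k>n/2}1/k!=o(b_n)$. In the other terms apply \eqref{collA}. The total variation of the error is at most $\eps_n$ times the right-hand side of \eqref{series}, plus $n^{-2}b_ne^{n\nu(\R)}$. As that right-hand side is at least $\Phi_n(x)\ge b_n$, both claims follow.\qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

By Lemma~\ref{lem:shape}, $\Phi_n$ is log-concave. Hence $\Phi_n(x-y)/\Phi_n(x)$ is non-decreasing in $x$ for each $y>0$, and so is $\rho_n$. Moreover $y\mapsto\log(\Phi_n(x-y)/\Phi_n(x))$ is concave and vanishes at $0$, so it is subadditive on $[0,\infty)$:
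\begin{equation}\label{repel}
\frac{\Phi_n(x-y_1-\dots-y_k)}{\Phi_n(x)}\le\prod_{i=1}^k\frac{\Phi_n(x-y_i)}{\Phi_n(x)}.
\end{equation}
By \eqref{collB} and \eqref{repel}, the $k$th term of \eqref{series} is at most
\begin{equation}\label{kterm}
\frac{(e^{\eps_n}\rho_n(x))^k}{k!}\,\Phi_n(x)+\frac{(n\nu(\R))^k}{k!}\,n^{-2}b_n .
\end{equation}
Summing over $k$ gives the upper bound in \eqref{sandwich}. Keeping only $k=0,1$ and using \eqref{collB} gives the lower bound. Also $\P(E_n(x),M_n\le h_n)\sim p_n(x)\sim\Phi_n(x)$, by \eqref{collA} and the remark after \eqref{harris}. This proves the theorem.

The equivalences in the corollary follow from \eqref{sandwich} and the monotonicity of $\rho_n$. For its last claim, the hazard rate $f_n(t)/\int_t^\infty f_n$ of a log-concave function is non-decreasing. Therefore $f_n(x-y)/f_n(x)\le\int_{x-y}^\infty f_n\big/\int_x^\infty f_n$ for $y>0$.\qed

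\subsection{Proof of Theorem~\ref{thm:window}}

Let $D_n(z):=\log(\Phi_n(x_n-z\sqrt{V_n})/\Phi_n(x_n))$. We first show that for some numbers $\alpha_n$,
\begin{equation}\label{quad}
D_n(z)=\alpha_nz-z^2/2+o(1)\qquad\text{locally uniformly in }z\ge0.
\end{equation}
In the local case this is Taylor's formula with Lemma~\ref{lem:shape}, since $V(t)\sim V_n$ for $t=x_n+O(\sqrt{V_n})$. In the integral case, let $\beta_n:=\lambda(x_n/n)\sqrt{V_n}$, which tends to infinity by Lemma~\ref{lem:far}. For the same values of $t$ we have $-\sqrt{V_n}\,(\log f_n)'(t)=\beta_n+O(1)$. Hence $\Phi_n(t)\sim f_n(t)\sqrt{V_n}/\beta_n$: the upper bound follows from log-concavity, and the lower bound by integrating over $[t,t+\sqrt{V_n}]$. So \eqref{quad} carries over from $f_n$ to $\Phi_n$.

For fixed $k$, by \eqref{collB}, the $k$th measure in \eqref{series}, rescaled and divided by $\Phi_n(x_n)$, is within $o(1)$ in total variation of
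\[
\frac1{k!}\,G_n(z)\,\mu_n^{\otimes k}(\dd z),\qquad G_n(z):=\exp\Big(D_n\big({\textstyle\sum_i}z_i\big)-\sum_iD_n(z_i)\Big)\le1 .
\]
For $k\le1$ we have $G_n=1$. By \eqref{quad}, $G_n(z)\to\exp(-\sum_{i<j}z_iz_j)$ locally uniformly on $[0,\infty)^k$. If $z_1\ge A$ and $z_2\ge\eps$, then subadditivity and concavity give
\[
\log G_n(z)\le D_n(z_1+z_2)-D_n(z_1)-D_n(z_2)\le D_n(A+\eps)-D_n(A)-D_n(\eps)=-A\eps+o(1).
\]
Consequently $G_n(z^{(n)})\to\exp(-\sum_{i<j}z_iz_j)$ whenever $z^{(n)}\to z\in[0,\infty]^k$, unless $z$ has both a coordinate $0$ and a coordinate $\infty$. That exceptional set is $\mu^{\otimes k}$-null. So the $k$th measure converges weakly to the $k$th measure in \eqref{Z}. The bound \eqref{kterm} allows us to sum over $k$, and Theorem~\ref{thm:series} gives the first two claims.

If $\mu_n\to\rho\delta_\infty$, all terms with $k\ge2$ vanish in the limit. Otherwise $\mu_n([0,A])\ge c$ for some $A$ along a subsequence. The term $k=2$ is then at least $(c^2e^{-A^2}/2+o(1))\Phi_n(x_n)$, while the total is at most $(e^\rho+o(1))\Phi_n(x_n)$. This proves the last claim.\qed

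\subsection{Proof of Theorem~\ref{thm:gibbs}}

By the remark after \eqref{harris}, we may discard $B$. We are left with $m$ summands conditioned to lie in $J_n$ and on $E_m(t)$. Here $(m,t)=(n,x_n)$, except in the last claim, where $(m,t)=(n-k,x_n-\sum y_i)$. In that case $m\ge n/2$ and $|t|\le\delta m$ with probability tending to one, by Theorem~\ref{thm:series}.

Let $u=t/m$, $\lambda=\lambda(u)$, $Q=Q_\lambda$ and $V=mv(u)$. The first $j$ summands have density
\[
R_j=\frac{K_{m-j}(t-S_j)}{K_m(t)}\qquad\text{with respect to }Q^{\otimes j},\qquad K_l(s):=\E_Q\big[e^{-\lambda(S_l-s)};E_l(s)\big].
\]
In the local case $K_l(s)=Q(S_l=s)$. In the integral case $\lambda\to0$ and $\lambda\sqrt V\to\infty$, by Lemma~\ref{lem:far}. Summing Lemma~\ref{lem:llt} over windows then shows that $\lambda K_l(s)$ has the same asymptotics, namely $(2\pi lv)^{-1/2}(e^{-(s-lu)^2/(2lv)}+o(1))$. In both cases, for $j=o(n)$ and uniformly in $S_j$,
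\[
R_j=\exp\Big(-\frac{(S_j-ju)^2}{2V}\Big)+o(1).
\]
Under $Q$ the variance of $S_j$ is $o(V)$. Hence $R_j\to1$ in $L^1$, which is (i).

For (ii), let $y=y_n$ be arbitrary, let $L$ be the number of summands exceeding $y$, and put $\tau:=mQ(\eta>y)$. If $\eps_n'\to0$ slowly, then $mQ(|\eta-u|>\eps'_n\sqrt V)\le C\kappa/(\eps_n'^3\sqrt V)\to0$. So for each fixed $j$, the conditional factorial moment of $L$ is
\[
m(m-1)\cdots(m-j+1)\,\E_Q[R_j;\ \xi_1,\dots,\xi_j>y]=(1+o(1))\tau^j+o(\tau^{j-1}).
\]
Along a subsequence on which $\tau$ converges, $L$ is asymptotically Poisson with mean $\tau$. Along one on which $\tau\to\infty$, the first two moments show that $L\to\infty$ in probability. In both cases $L=0$ has conditional probability $Q(\eta\le y)^m+o(1)$.\qed

\section{Proof of the formula on the whole half-line}\label{sec:whole}

We prove Theorem~\ref{thm:whole}. In case (b), $T(y)\le Cy^{-\gamma}$, so $h_n=n^\beta$ is admissible. Write $h=h_n$ and $H(z):=e^{-g(z\vee h)}$. Note that $g(y+1)-g(y)$ is bounded in both cases. Let $T_k(z)$ be $\nu^{*k}([z,\infty))$ in the integral case and $\nu^{*k}(\{z\})$ in the local case. Put $B_k(x):=\int\Phi_n(x-z)\,\nu^{*k}(\dd z)$.

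\subsection{Merging big jumps}

We show that there is $q_n$ with $nq_n\to0$ such that, for all $k\ge1$,
\begin{equation}\label{merge}
T_k(z)\le Cq_n^{k-1}H(z),\qquad B_k(x)\le Cq_n^{k-1}B_1(x).
\end{equation}
The estimate is in the spirit of \cite{Pit80} and \cite[Lem.~2.4]{DDS08}. For $h\le y\le z/2$ we have $e^{-g(z-y)}\le D(y)e^{-g(z)}$, where $D(y):=C$ in case (a) and $D(y):=e^{yg'(y)}$ in case (b). Take $q_n:=C'\nu(\R)$ in case (a) and $q_n:=C'h^{1-\gamma}$ in case (b), with $C'$ large.

In the integral case $T_1\asymp H$. With $w:=h\vee(z/2)$,
\[
T_2(z)\le2\int_{y\le z/2}T_1(z-y)\,\nu(\dd y)+\nu((w,\infty))^2\le CH(z)\Big(\int D\,\dd\nu+D(w)e^{-g(w)}\Big).
\]
In case (b), $D(y)e^{-g(y)}\le y^{-\gamma}$, and summing over unit intervals gives $\int D\,\dd\nu\le Ch^{1-\gamma}$. So in both cases $\int H(z-y)\nu(\dd y)\le q_nH(z)$.

In the local case, sum over the smaller of $y$ and $z-y$, which ranges over two translates of $\Z$. For every real $z$ this gives
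\[
\int_{z-y>h}H(z-y)\,\nu(\dd y)\le CH(z)\sum_{y'>h}D(y')e^{-g(y')}\le q_nH(z).
\]
The first bound in \eqref{merge} follows by induction.

In the integral case the second bound follows because $B_k(x)=\int f_n(s)T_k(x-s)\,\dd s$. In the local case, $B_k(x)\le Cq_n^{k-1}\sum_z f_n(x-z)H(z)$, the sum being over $z\in k\omega+\Z$ with $z>h$. Replace each $z$ by a point of $\omega+\Z$ within distance $1$, larger than $h$ and such that the argument of $f_n$ stays in $[-\delta n,\delta n]$. This map is boundedly many-to-one, and changes each term by a bounded factor, by Lemma~\ref{lem:shape}.

By Theorem~\ref{thm:series}, \eqref{collB} and \eqref{merge}, the terms $k\ge2$ of \eqref{series} add up to $o(nB_1(x))+o(\Phi_n(x))$. This proves Theorem~\ref{thm:whole} in every range $0\le x=o(n)$.

\subsection{Large values of $x$}

Let $\lambda_1:=1/a_n$ in case (a) and $\lambda_1:=g'(h)$ in case (b). In both cases
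\begin{equation}\label{slope}
H(z-s)\le n^Ce^{\lambda_1s}H(z)\qquad(s\ge0,\ z\in\R).
\end{equation}
Put $\lambda_2:=\lambda_1+1/a_n\to0$. Then $\Lambda'(\lambda_2)\to0$ by dominated convergence. Indeed, in case (a), $e^{\lambda_2y}$ is bounded on $J_n$; in case (b), $e^{\lambda_2y-g(y)}\le Cy^{-\gamma}$ for large $y\le h$.

Let $t_2:=n\max(\Lambda'(\lambda_2),0)$ and $X_n:=2t_2+n/\log n=o(n)$. It remains to treat $x>2X_n$. Keeping only the big jumps near $x-X_n$, or near $x-t_2$, we have
\begin{equation}\label{lower}
B_1(x)\ge c\,b_nH(x-X_n),\qquad B_1(x)\ge c\,f_n(t_2)H(x-t_2).
\end{equation}
By \eqref{harris} it suffices to estimate \eqref{exact}. For $k\ge1$ we split the integral according to the value of $t:=x-\sum y_i$.

\emph{The range $t\le X_n$.} In the local case, $p_m(t)$ and $\Phi_m(t)$ vanish for $t<-Cn$. So in both cases the relevant part of $\nu^{*k}$ has mass at most $Cnq_n^{k-1}H(x-X_n)$. By \eqref{lower}, the additive errors in \eqref{collA} and \eqref{collB} add up to $o(nB_1(x))$. So do the terms $k>n/2$, since $b_n\ge e^{-o(n)}$. By \eqref{merge}, so do the terms $2\le k\le n/2$. The term $k=1$ equals $n\int_{x-y\le X_n}\Phi_n(x-y)\nu(\dd y)+o(nB_1(x))$.

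\emph{The range $t>X_n$.} Let $\lambda^*:=\lambda(t_2/n)\ge\lambda_2$. By Lemma~\ref{lem:tilt}(ii), $m\Lambda(\lambda^*)\le n\Lambda(\lambda^*)+n^{1/10}$ for $m\le n$. Chernoff's bound at $\lambda^*$ therefore gives
\[
p_m(t)+\Phi_n(t)\le e^{n^{1/8}}f_n(t_2)\,e^{-\lambda_2(t-t_2)}\qquad(t\ge t_2,\ m\le n).
\]
Sum over unit intervals of $t$ and use \eqref{merge}, \eqref{slope} and \eqref{lower}. The integral of the left-hand side against $\nu^{*k}$, over this range, is at most
\[
q_n^{k-1}B_1(x)\;n^Ce^{n^{1/8}}\sum_{j\ge0}e^{-(X_n+j-t_2)/a_n}=o\big(q_n^{k-1}B_1(x)\big),
\]
because $(X_n-t_2)/a_n\ge n^{1/2-o(1)}$.

\emph{The term $k=0$.} By \eqref{slope}, $H(x-t_2)\ge n^{-C}e^{-g(h)-\lambda_1(x-t_2)}$. Hence
\[
p_n(x)+\Phi_n(x)\le B_1(x)\,n^C\exp\big(n^{1/8}+g(h)-(x-t_2)/a_n\big)=o(B_1(x)),
\]
since $g(h)=O(\log n)$ in case (a) and $g(h)\le n^\beta$ in case (b).

Altogether $\P(E_n(x))\sim nB_1(x)\sim\Phi_n(x)+nB_1(x)$, and the terms $k\ne1$ are negligible.\qed

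\appendix
\section{Computations for the examples}

\paragraph{Example~\ref{ex:repulsive}.}
Since $\P(\xi>y)\le Cy^{-3}$, the cut-off is admissible. Along the given subsequence, $y_j\sim z\sigma\sqrt n$, and the truncated law is supported below $y_{j-1}=O(\log n)$. For $|t|\le n^{3/5}+y_j$ we have $|\lambda(t/n)|\le Cn^{-2/5}$, because $v\ge c$. Thus the tilt is uniformly small on the support, and $v(t/n)\to\sigma^2$.

For $0\le x\le n^{3/5}$ we get $\Phi_n(x)\ge e^{-Cn^{1/5}}$. The atoms beyond $y_j$ have total mass at most $e^{-c\sqrt n}$, so they contribute $o(1)$ to $\rho_n(x)$. At $x=n^{3/5}$, the atom $y_j$ contributes at least $ny_j^{-3}e^{cn^{1/10}}\to\infty$. For $x=O(\sqrt n)$ we have $\rho_n(x)\le Cn\nu(\R)\to0$. By continuity there is $x_n$ with $\sqrt n\ll x_n\le n^{3/5}$ and $\rho_n(x_n)=\rho$. Then $\mu_n\to\rho\delta_z$, and Theorem~\ref{thm:window} applies.

\paragraph{Example~\ref{ex:near}.}
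Here $g(y)=y/\log y$, $g(y)-yg'(y)=y/\log^2y$ and $g'(h_n)\sim3/\log n$. Dominated convergence, as in Section~\ref{sec:whole}, gives $\Lambda''(\lambda)\to\sigma^2$ uniformly for $0\le\lambda\le g'(h_n)$. Let $x\sim\alpha\sigma^2n/\log n$ with $0<\alpha<2$. For $h_n<y\le x$,
\[
\log\frac{\Phi_n(x-y)}{\Phi_n(x)}=(\alpha+o(1))\Big(1-\frac y{2x}\Big)\frac y{\log n}.
\]
For $y>x$ the left-hand side is at most $(\alpha/2+o(1))x/\log n$. On the other hand, $g(y)\ge y/\log n$ for $y\le n$, with asymptotic equality when $y=n^{1-o(1)}$. Jumps larger than $n$ have total mass $e^{-(1+o(1))n/\log n}$ and are negligible.

Hence $\rho_n(x)\to0$ if $\alpha<1$. If $\alpha>1$, jumps of size about $x/\log n$ give $\rho_n(x)\to\infty$. If $\alpha=1$, jumps larger than $\eps x$ contribute $o(1)$ to $\rho_n(x)$, for every $\eps>0$. By Theorem~\ref{thm:series} and \eqref{repel}, such jumps are conditionally absent whenever $\rho_n(x)$ stays bounded.

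\end{document}
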